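\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Electrically charged regular black holes from causal nonlinear electrodynamics with scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Regular static, spherically symmetric, purely electric black holes are constructed in general relativity coupled to nonlinear electrodynamics and two neutral scalar fields with positive kinetic energy. The Lagrangian is single-valued, it is causal and obeys the dominant energy condition on every background, and its weak field expansion agrees with the Heisenberg-Euler series to all orders. One fixed theory contains a regular black hole for every charge $Q$ above a threshold, with mass $M=\mu|Q|^{3/2}+\frac12 b|Q|^{1/2}$, where $\mu$ and $b$ are positive constants. These black holes have (\textit{i}) no ghost or Laplacian instability at any radius, including the core, where nonlinear electrodynamics alone always has one, and (\textit{ii}) a linearly stable exterior, in which the scalars vanish. The first law shows that a relation between mass and charge cannot be avoided. Stability of the interior at finite wavelength is not established.
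\end{abstract}

\section{Introduction}

The theorems of Penrose and Hawking~\cite{penrose,hawking} leave room for a black hole without a singularity, provided that the spacetime is not globally hyperbolic and the strong energy condition fails. It is easy to write down such a metric. It is much harder to obtain it from an acceptable matter action.

The most studied candidate is nonlinear electrodynamics (NED), following Ay\'on-Beato and Garc\'{\i}a~\cite{abg}. Bronnikov~\cite{bronnikov} showed that an electric solution with a regular center is incompatible with a single-valued Lagrangian that has a Maxwell limit. The same holds for purely electric solutions when the Lagrangian depends on both field invariants~\cite{bjs}. Regular electric solutions are therefore obtained in the Hamiltonian, or $\mathcal P$, framework, and their Lagrangians have several branches.

Quantum electrodynamics fixes the weak field form of the Lagrangian. With $S=-F_{\mu\nu}F^{\mu\nu}/4$ and $P=-F_{\mu\nu}\tilde F^{\mu\nu}/4$, the result of Heisenberg and Euler~\cite{he} is
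\be\label{he}
L_w=S+\gamma\left(S^2+\tfrac74P^2\right)+\cdots,\qquad \gamma>0,
\ee
where the dots are at least cubic in $(S,P)$. Jahani Poshteh and Riazi~\cite{source} found a one-parameter family of regular electric black holes in a model that reproduces the $S^2$ term. Their Lagrangian has four branches, and the weak and dominant energy conditions fail near the center.

Later work has shown that no choice of NED gives a satisfactory core. De Felice and Tsujikawa~\cite{dt1} found that regular electric and magnetic black holes have a negative squared propagation speed near the center, that is, a Laplacian instability. Capuano and Longo~\cite{cl} extended this to dyons and to both invariants. Russo and Townsend~\cite{rt} proved that causal NED has no regular charged black holes. Zhou~\cite{zhou} found a similar loss of hyperbolicity for Maxwell couplings that depend on the Ricci scalar.

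Additional fields have also been tried. Li and L\"u~\cite{lilu} removed the branching by means of an auxiliary scalar, but their equations are equivalent to those of NED. Herdeiro, Oliveira and Radu~\cite{hor} obtained horizonless solitons with a dynamical scalar, whose coupling to the Maxwell term diverges at the center. De Felice and Tsujikawa~\cite{dt2} examined three classes of theories with a dynamical scalar and found no regular black hole free of ghost and Laplacian instabilities. The recent scalar-magnetic black holes of Ibadov and Shukurullokhon~\cite{ibadov} have a Laplacian instability in the core and a growing monopole mode outside.

In this paper we show that such black holes exist. Let $L_w$ be any function of the form \eqref{he} that is smooth near $S=P=0$ and even in $P$. We construct a theory of Einstein gravity, NED and two neutral scalars $\phi=(\phi_1,\phi_2)$, and constants $Q_*,\mu,b>0$, with the following properties.
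\begin{itemize}
\item[(i)] The scalars have a positive kinetic matrix and a potential $V\ge0$ that vanishes only at $\phi=0$. The Lagrangian is single-valued. It is causal and satisfies the dominant energy condition for all fields on which it is defined. Near $\phi=0$ and for weak fields it describes $L_w$ and two free massive scalars.
\item[(ii)] For every $|Q|\ge Q_*$ there is an asymptotically flat, static, spherically symmetric black hole with electric charge $Q$, no magnetic charge, and mass
\be\label{mass}
M=\mu|Q|^{3/2}+\tfrac12b|Q|^{1/2}.
\ee
The metric and the scalars are smooth everywhere, including the center. There are exactly two horizons, both nondegenerate, and the maximal extension is complete for causal geodesics.
\item[(iii)] At every $r>0$ all propagating modes have positive kinetic terms and squared speeds in $(0,1]$.
\item[(iv)] Outside the event horizon $\phi=0$ and the electromagnetic Lagrangian is $L_w$. This region is linearly stable for all multipoles.
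\end{itemize}
The theory does not depend on $Q$. To our knowledge, no earlier regular black hole without charged matter combines (i) and (iii). We borrow from Refs.~\refcite{lilu,hor} the idea of a gauge kinetic function that diverges at the center, and we use the familiar method of reconstructing couplings from a metric. The main new difficulty is to make the scalars dynamical across both horizons for a continuum of charges in a single theory.

The solutions are constructed in Sec.~\ref{sec:sol}, and their thermodynamics is the subject of Sec.~\ref{sec:ther}. Section~\ref{sec:econ} treats energy conditions, causality and stability. The matching to Eq.~\eqref{he} is carried out in Sec.~\ref{sec:qed}, and Sec.~\ref{sec:con} states what remains open. We set $G=c=k_e=1$, fix a unit of length, and take the cosmological constant to be zero.

\section{Black hole solutions}\label{sec:sol}

We consider the action
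\be\label{action}
\mathcal S=\frac1{4\pi}\int d^4x\sqrt{-g}\left[\frac R4-\frac12\G_{ab}(\phi)\,\partial_\mu\phi_a\partial^\mu\phi_b-V(\phi)+L\right],
\ee
with
\be\label{lag}
L=\frac{L_0(S,P)+\eps^2\sigma_a(\phi)\,s_a(S,P)}{Z(\phi)} .
\ee
Here $\G_{ab}$ is a Riemannian metric on the $\phi$ plane. The functions $\G_{ab}$, $V$, $Z$, $\sigma_a$ and $s_a$ will all be smooth, the last two with compact support, and $\eps$ is a small constant.

Write $S=(E^2-B^2)/2$ and $P=EB$. An electromagnetic Lagrangian is causal on every background if~\cite{spl,born}
\be\label{causal}
L_S>0,\qquad
\begin{pmatrix}L_{SS}&L_{SP}\\ L_{SP}&L_{PP}\end{pmatrix}>0,\qquad
L_S>B^2L_{SS}-2EB\,L_{SP}+E^2L_{PP}.
\ee
The last inequality says that $\partial^2L/\partial B^2<0$ at fixed $E$. In Sec.~\ref{sec:qed} we give a Lagrangian $L_0$ on a convex domain $E^2<T$ that is even in $P$, obeys \eqref{causal}, and equals $L_w$ near $S=P=0$. Its electric part
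\be
\ell(E)=L_0(E^2/2,0)
\ee
has $\ell''>0$, and $\ell'$ maps $(-\sqrt T,\sqrt T)$ onto the real line. We denote the inverse of $\ell'$ by $\E$. It is smooth and odd, and $0<\E(D)\le D$ for $D>0$.

\medskip\noindent\textit{Field equations.}
We take $Q>0$, since the theory is invariant under $F\to-F$, and write
\be\label{metric}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad F=NE\,dr\wedge dt,\qquad \phi=\phi(r).
\ee
It is convenient to use the variables
\be
x=\frac r{\sqrt Q},\qquad z=x^2,\qquad q=\frac1Q,\qquad h=qf .
\ee
In this section a prime on a radial function means $\partial/\partial x$. Gauss's law is $\partial L/\partial E=D$, with $D=Q/r^2=x^{-2}$. Define
\be
U(\phi,D)=V+DE-L,\qquad k=\G_{ab}\phi_a'\phi_b' .
\ee
Then $\partial U/\partial D=E$, and the remaining equations are
\begin{align}
N'&=xkN,\label{eqN}\\
q-(xh)'&=x^2(hk+2U),\label{eqh}\\
\mathcal R_a&\equiv\G_{ab}\nabla_x\!\left(x^2Nh\,\phi_b'\right)-x^2N\,\partial_aU=0 .\label{eqphi}
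\end{align}
Here $\nabla_x$ is the covariant derivative of $\G$ along the curve $\phi(x)$, and $\partial_a=\partial/\partial\phi_a$ at fixed $D$. The angular Einstein equation follows from the Bianchi identity. These equations remain valid across horizons, as one sees in Eddington-Finkelstein coordinates. They make sense for all real $q$, and we will expand about $q=0$.

Suppose that a family of fields, labeled by $q$, obeys Eqs.~\eqref{eqN} and \eqref{eqh}. We need two components of $\mathcal R_a$. Since $\phi_a'\partial_aU=U'+2E/x^3$, we have
\be\label{J}
\mathcal R_a\phi_a'=x^2N\left(J-U'-\frac{2E}{x^3}\right),\qquad J=\frac{k\,(x^2Nh)'}{x^2N}+\frac{hk'}2 .
\ee
With $\nu=N'/N$, Eqs.~\eqref{eqN} and \eqref{eqh} give
\[
J-U'=\frac{h''}{2x}+\frac{3\nu h'}{2x}+\frac{(\nu'+\nu^2)h}{x}+\frac{\nu h}{x^2}+\frac{q-h}{x^3}.
\]
Hence $\mathcal R_a\phi_a'=0$ is equivalent to
\be\label{eqE}
\left[\frac{x^4}{N}\left(\frac{N^2h}{x^2}\right)'\right]'=N(4E-2q).
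\ee
Next, put $\G_{xq}=\G_{ab}\phi_a'\partial_q\phi_b$. Because $D$ does not depend on $q$,
\[
\mathcal R_a\partial_q\phi_a=(x^2Nh\,\G_{xq})'-x^2N\left(\tfrac12h\,\partial_qk+\partial_qU\right).
\]
The $q$ derivative of Eq.~\eqref{eqh}, together with Eq.~\eqref{eqN}, turns the last term into $-\frac12[N-(xN\partial_qh)']$. Hence $\mathcal R_a\partial_q\phi_a=0$ is equivalent to
\be\label{eqG}
\left(2x^2Nh\,\G_{xq}+xN\,\partial_qh\right)'=N .
\ee

This suggests using $(x,q)$ as coordinates on the $\phi$ plane. Given $N(x,q)$ and $h(x,q)$, we read $k$, $U$ and $E$ from Eqs.~\eqref{eqN}, \eqref{eqh} and \eqref{eqE}, and set
\be\label{recon}
\begin{gathered}
Z=x^2\ell'(E),\qquad V=U-\frac E{x^2}+\frac{\ell(E)}Z,\\
\G_{xx}=k,\qquad \G_{xq}=\frac{\xi-xN\partial_qh}{2x^2Nh},\qquad \xi=\int_0^xN\,dx .
\end{gathered}
\ee
Then, where $\sigma_a=0$, every curve of constant $q$ solves all the field equations, for any choice of $\G_{qq}$. We must arrange that $Z$, $V$ and $\G$ are positive, that $\G_{xq}$ is smooth at $h=0$, and that all the curves join the same vacuum $\phi=0$.

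\medskip\noindent\textit{A reference geometry.}
Choose a smooth function $Z_0(x)$ with $Z_0=x^8$ for $x\le1/4$, $Z_0'>0$ for $0<x<1$, and $Z_0=1$ for $x\ge1$. Put
\be\label{ref}
\begin{gathered}
E_0=\E(Z_0/x^2),\qquad \rho_0=2\int_x^\infty\frac{E_0}{x^3}\,dx,\\
\mu_0=\int_0^xx^2\rho_0\,dx,\qquad h_0=-\frac{2\mu_0}x .
\end{gathered}
\ee
The limit $\mu=\mu_0(\infty)$ is finite. The ratio $h_0/z$ is a smooth negative function of $z\ge0$, and we call its central value $-\eta_0$. For $N=1$ and $h=h_0+q$ one finds $U=\rho_0$, $E=E_0$, $Z=Z_0$ and $V=V_0$, where
\be\label{V0}
V_0'=-\ell(E_0)\,Z_0'/Z_0^2,\qquad V_0=0\quad\text{for } x\ge1 .
\ee
In particular $V_0>0$ for $0\le x<1$. This is a regular black hole with $k=0$, of the auxiliary field type considered in Ref.~\refcite{lilu}. We now deform it.

\medskip\noindent\textit{The outer region.}
For $x\ge1$ we use the couplings
\be\label{outer}
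\G_{ab}=\eps^2\delta_{ab},\qquad V=\tfrac12\eps^2m^2|\phi|^2,\qquad Z=1 .
\ee
The term $\sigma_as_a$ will act as a force on the scalars in the layer $1<x<2$, which lies inside the event horizon. Its purpose is to send different charges along different curves in the $\phi$ plane.

Let $\mathcal D\psi=(x^2h_0\psi')'-m^2x^2\psi$, and let $w$ solve $\mathcal Dw=0$ with $w(1)=0$ and $w'(1)=1$. If $(x^2w')'$ vanished on $(1,2)$, then $w=1-1/x$ and $h_0'=m^2x(x-1)$. This can happen for at most one $m>0$, and we fix any other value. For small $\delta>0$ we can then choose smooth functions $\psi_a$ on $x\ge1$, vanishing for $x\ge2$, such that
\begin{itemize}
\item $\psi_1'<0$ on $[1,2)$, and $\mathcal D\psi_1=0$ on $[1,1+3\delta]$;
\item $\psi_2$ is supported in $(1+3\delta,2)$, and $\int_1^2\psi_2\,(x^2w')'dx\ne0$.
\end{itemize}
The functions $j_a=-\mathcal D\psi_a/x^2$ are supported in $[1+3\delta,2]$. On $x\ge1$ the relation $S=E_0(x)^2/2$ can be inverted, and we define
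\be
s_a(S,P)=j_a\big(x(S)\big)\,\chi(P).
\ee
Here $\chi$ is a narrow even bump with $\chi(0)=1$, and $s_a=0$ for all other values of $S$. We take $\sigma_a=\phi_a$ near the arc $\psi([1+3\delta,2])$, and $\sigma_a=0$ wherever $\phi_1\ge\psi_1(1+2\delta)$. The inequalities \eqref{causal} are strict and $s_a$ has compact support. So for small $\eps$ they hold for the numerator of \eqref{lag}, for every $\phi$.

For $x\ge2$ an exact solution is
\be\label{ext}
\phi=0,\qquad N=1,\qquad h=h_0+q\left(1-\frac bx\right),
\ee
with a constant $b$ to be fixed below. We continue it inward with the couplings \eqref{outer}. After division by $\eps^2$, Eq.~\eqref{eqphi} reads
\be\label{outphi}
(x^2Nh\,\phi_a')'=x^2N\left[m^2\phi_a-s_c(E^2/2,0)\,\partial_a\sigma_c\right].
\ee
Together with Eqs.~\eqref{eqN} and \eqref{eqh}, this is a regular system while $h\ne0$. It depends smoothly on $(\eps^2,q,b)$. At $\eps=b=0$ we have $N=1$ and $h=h_0+q$, and if also $q=0$ then $\phi=\psi$. Thus for small parameters the solution, which we call $\phi^{\rm out}$, exists down to a fixed radius slightly below $x=1$.

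At $\eps=q=b=0$ the derivative $y=\partial_q\phi^{\rm out}_2$ obeys $\mathcal Dy=-(x^2\psi_2')'$, with $y(2)=y'(2)=0$. Green's identity gives
\be
h_0(1)\,y(1)=-\int_1^2\psi_2\,(x^2w')'\,dx\ne0 .
\ee
The Jacobian of $(x,q)\mapsto\phi^{\rm out}$ at $x=1$ is therefore $\psi_1'(1)\,y(1)\ne0$. By continuity there are $x_0$ and $x_1$, with $1/2<x_0<1<x_1\le1+\delta$, such that for all small parameters
\be\label{overlap}
\frac{\partial(\phi^{\rm out}_1,\phi^{\rm out}_2)}{\partial(x,q)}\ne0,\qquad \partial_x\phi^{\rm out}_1<0,\qquad \sigma_a=0\qquad\text{on }[x_0,x_1].
\ee
In particular $E=E_0$ on $[1,x_1]$.

Let $\theta(x)$ be a smooth step from $0$ at $x\le x_0$ to $1$ at $x\ge1$. Define
\be
k_1=\eps^2\left[\theta\,|\partial_x\phi^{\rm out}|^2+(1-\theta)x^2\right],\qquad N_1=\exp\left(-\int_x^\infty xk_1\,dx\right),
\ee
and let $N_*(x)=N_1(x,0)$. The solution at $q=0$ does not involve $b$, so there is no circularity in choosing
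\be\label{b}
b=\int_0^\infty(1-N_*)\,dx .
\ee
This number is positive and $O(\eps^2)$. For $x\ge1$, $N_1$ is the lapse of the outer solution. On $[1,x_1]$ the outer $h$ obeys the linear equation \eqref{eqE} with $N=N_1$ and $E=E_0$. We use this equation to extend it to all $x>0$, and call the result $h_1$.

\medskip\noindent\textit{The core.}
For $x\le1/2$ we have $N_*=n\exp(\eps^2z^2/4)$, with a constant $n>0$. Let $\xi_*=\int_0^xN_*dx$ and $\Phi_*=\int_0^xN_*E_0\,dx$, and put
\be
a=4\int_0^x\frac{N_*\Phi_*}{x^4}\,dx,\qquad
c=\frac{n^2}{x^2}-2\int_0^x\frac{N_*\xi_*-n^2x}{x^4}\,dx .
\ee
For any $\eta$, the function
\be\label{h2}
h_2=\frac{Y}{N_*^2},\qquad Y=z\,(qc+a-\eta),
\ee
solves Eq.~\eqref{eqE} with $N=N_*$ and $E=E_0$. The quantities $a$, $zc$ and
\be
u=c-N_*\xi_*/x^3
\ee
are smooth functions of $z$, with $a=O(z^2)$ and $zc=n^2+O(z^2)$. We extend them smoothly to slightly negative $z$.

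At $z=q=0$ and $\eta=\eta_0$ we have $Y=0$ and $\partial_zY=-\eta_0\ne0$. So $Y$ has a simple zero $z=\zeta(q,\eta)$ that depends smoothly on its arguments. It will be the inner horizon. We determine $\eta(q)$ from the regular equation
\be\label{eta}
\frac{d\eta}{dq}=u\big(\zeta(q,\eta)\big),\qquad \eta(0)=\eta_0 .
\ee
For the pair $(N_*,h_2)$ one has $\xi_*-xN_*\partial_qh_2=x^3(d\eta/dq-u)/N_*$. In the coordinates $(z,q)$, Eq.~\eqref{recon} therefore gives
\be\label{Gcore}
\G_{zz}=\frac{\eps^2}4,\qquad \G_{zq}=\frac{u(\zeta)-u(z)}{4Y}.
\ee
The numerator of $\G_{zq}$ vanishes at the simple zero of the denominator. Thus $\G_{zq}$ is smooth at the inner horizon and at the center, up to and including $q=0$.

On $x\le1/4$ we also have $Z=z^4$ and $E=\E(z^3)$. Since $h_2=q+O(z)$, the function $U=[qN_*-(xN_*h_2)']/(2zN_*)$ is smooth in $(z,q)$. By Eq.~\eqref{recon}, so is $V$.

\medskip\noindent\textit{Joining the two regions.}
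Let $\theta_1$ be a smooth step from $0$ at $x\le1/4$ to $1$ at $x\ge1/2$. Let $\beta$ be a bump of unit integral supported in $(1/4,1/2)$. Our metric functions are
\be\label{final}
\begin{aligned}
N&=N_*+\theta_1(N_1-N_*)-\beta\int_0^\infty\theta_1(N_1-N_*)\,dx,\\
h&=\theta_1h_1+(1-\theta_1)h_2 .
\end{aligned}
\ee
They agree with the core for $x\le1/4$ and with the outer solution for $x\ge1$.

By construction $\int_0^\infty(1-N)\,dx=b$ for every $q$, so $\xi=x-b$ for $x\ge2$. The outer family satisfies Eq.~\eqref{eqG}, and by Eq.~\eqref{ext} the bracket in that equation also equals $x-b$ for $x\ge2$. Hence the bracket equals $\xi$ for all $x\ge1$. It follows that on $[1,x_1]$ Eq.~\eqref{recon} returns exactly the couplings \eqref{outer}, including the component $\G_{xq}$.

We check the signs first at $q=0$. There $N=N_*$, so $\G_{zz}>0$ on $[0,x_1]$. At $\eps=0$ both $h_1$ and $h_2$ equal $h_0$. Therefore $N=1+O(\eps^2)$ and $h/z=h_0/z+O(\eps^2)$, together with their $z$ derivatives, uniformly on $[0,2]$. Moreover, $E=E_0$ on $[0,x_1]$, except on $[1/4,1/2]$, where $E=E_0+O(\eps^2)$. For small $\eps$ we conclude that $h/z<0$, that $0<E<\sqrt T$ and $Z>0$ for $x>0$, and that $V=V_0+O(\eps^2)$.

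The sign of $V$ needs more care near $x=1$, where $V_0$ vanishes. On $[1/2,1]$ we have $Z=Z_0$, and Eqs.~\eqref{J}, \eqref{recon} and \eqref{V0} give $V'=V_0'+J$, with $J=O(\eps^2)$. Also $V(1)=\frac12\eps^2m^2|\phi^{\rm out}(1)|^2$, and $\psi_1(1)>0$. Hence
\be
V(x)\ge V_0(x)+\eps^2\left[C_1-C_2(1-x)\right],\qquad \tfrac12\le x\le1,
\ee
with constants $C_1,C_2>0$ independent of $\eps$. So $V>0$ on an interval next to $x=1$ whose length does not depend on $\eps$. On the rest of $[0,1]$, $V_0$ has a positive lower bound. Thus $V>0$ on $[0,x_1]$ for small $\eps$.

We now fix such an $\eps$. By compactness, for small $|q|$ we still have $V>0$ and $\G_{zz}>0$ on $[0,x_1]$, $0<E<\sqrt T$ on $(0,x_1]$, and $h<0$ on $[1/4,2]$. Also, $\zeta$ is the only possible zero of $Y$ in the core. Finally we choose $\G_{qq}$ so that the determinant of $\G$ is positive, and equal to its value for the outer family when $x\ge1$. This is possible by \eqref{overlap}.

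\medskip\noindent\textit{The couplings as functions of $\phi$.}
Extend the arc $\phi^{\rm out}(x,0)$, $x_0\le x\le x_1$, to a smooth arc $\bar\phi(z)$ with $d\bar\phi_1/dz<0$ and with $\bar\phi=(\phi_c-z,0)$ near $z=0$. Define
\be
\phi(z,q)=\theta\,\phi^{\rm out}+(1-\theta)\left[\bar\phi+(0,\pm q)\right].
\ee
At $q=0$ the Jacobian of this map is a convex combination of the Jacobians of the two terms. Neither vanishes, and we choose the sign so that they have the same sign. The map is also injective on $q=0$. It is therefore a diffeomorphism from a thin rectangle $-z_0<z<x_1^2$, $|q|<q_1$, onto an open set $\Omega$ of the $\phi$ plane, on which $\sigma_a=0$. It carries $\G$, $V$ and $Z$ to smooth couplings on $\Omega$. For $z<0$ we take $Z=z^4$ and any smooth positive extensions of $\G$ and $V$.

Take $0<q_*<q_1$ small. Choose a smooth function $0\le\Theta\le1$, compactly supported in $\Omega$, that equals $1$ near the image of $0\le z\le1$, $0\le q\le q_*$. Since $\psi_1(x)\le\psi_1(x_1)<\psi_1(1)$ for $x\ge x_1$, its support can be taken disjoint from the outer curves with $x\ge x_1$. Our theory has as its couplings $\Theta$ times those on $\Omega$, plus $1-\Theta$ times those in Eq.~\eqref{outer}.

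The two sets of couplings agree on the part $x\ge1$ of $\Omega$, so the outer curves remain solutions. The inner curves are solutions by Eq.~\eqref{recon}. The metric $\G$ is positive, and $V>0$ for $\phi\ne0$. The function $Z$ is positive except on part of the segment $z=0$, which the solutions reach only at $r=0$, and near those points
\be\label{Zc}
Z=(\phi_c-\phi_1)^4 .
\ee
We have thus obtained one theory with a solution for each $Q\ge Q_*=1/q_*$.

\medskip\noindent\textit{Regularity and horizons.}
Near the center $N$, $f$ and $\phi$ are smooth functions of $r^2$, with
\be
f=1-H^2r^2+O(r^4),\qquad N=n+O(r^4),\qquad H^2=\eta(q)/n^2 .
\ee
The metric and the scalars are therefore smooth in Cartesian coordinates, and all curvature invariants are finite. In particular,
\be
R\to12H^2,\qquad R_{\alpha\beta}R^{\alpha\beta}\to36H^4,\qquad R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}\to24H^4 .
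\ee
The electric field vanishes like $r^6$.

The inner horizon lies at $z=\zeta=qn^2/\eta_0+O(q^2)$, and $f<0$ from there to $x=2$. For $x\ge2$, Eq.~\eqref{ext} gives $xh=q(x-b)-2\mu_0$, which is positive at large $x$. Every zero has $x\ge2\mu_0(2)/q$. Since $\rho_0\le1/(2x^4)$, at such a zero $(xh)'\ge q-x^{-2}>0$, provided $q_*$ is small. There is thus exactly one more horizon, at $r=r_+$, and it is nondegenerate. In the original variables Eq.~\eqref{ext} is
\be\label{fext}
f=1-\frac{2M}r+\frac2r\int_r^\infty r^2\rho_0\,dr=1-\frac{2M}r+\frac{Q^2}{r^2}+O(r^{-6}),
\ee
with $M$ given by Eq.~\eqref{mass}.

The maximal extension is built from Kruskal charts, as for the Reissner-Nordstr\"om metric. A causal geodesic with energy $e$ and angular momentum $j$ obeys
\be
\dot r^2=e^2/N^2-f\,(\kappa+j^2/r^2),\qquad \kappa=0\text{ or }1 .
\ee
The right side is bounded above, so $r$ has a finite limit at any finite value of the affine parameter. If this limit is not a horizon, the tangent vector stays bounded in a regular chart and the geodesic continues. If it is a horizon and $e\ne0$, one of the two Eddington-Finkelstein times has the bounded derivative $(\kappa+j^2/r^2)/(e\pm N\dot r)$, and the geodesic crosses. If $e=0$, the geodesic passes through a bifurcation sphere or is a horizon generator, which is complete. This proves (ii).

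If only one value of the charge is wanted, one scalar is enough. We set $\psi_2=0$, omit the Jacobian condition, and fix a small $q>0$. The field $\phi_1$ is monotonic in $z$ for $x\le x_1$, so Eq.~\eqref{recon} defines $V$, $Z$ and the kinetic coefficient as functions of $\phi_1$. A field redefinition then makes the scalar canonical.

\section{Thermodynamics}\label{sec:ther}

The event horizon has entropy $\pi r_+^2$ and, by Eq.~\eqref{fext}, temperature
\be
T_+=\frac{1-2r_+^2\rho_0(r_+)}{4\pi r_+}>0 .
\ee
Equation~\eqref{mass} gives $Q/M\to0$ at large $Q$, so that $r_+/2M\to1$ and $8\pi MT_+\to1$.

In NED alone, regularity always ties the mass to the charges~\cite{bjs}. One might hope that scalar fields remove this restriction, but they do not. The argument is the first law for solitons~\cite{sw}, applied across the horizons. Consider any theory of the form \eqref{action}, and a smooth family of solutions \eqref{metric} with a regular center, exponentially decaying or vanishing scalars, and $N(\infty)=1$. Put $\mathcal M=r(1-f)/2$. Varying Eq.~\eqref{eqh} at fixed $r$, and using Eqs.~\eqref{eqN} and \eqref{eqphi}, we obtain
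\be
\frac{d}{dr}\left[N\left(\delta\mathcal M-r^2f\,\G_{ab}\frac{d\phi_a}{dr}\,\delta\phi_b\right)\right]=NE\,\delta Q .
\ee
The bracket is smooth at the horizons, vanishes at $r=0$, and tends to $\delta M$ at infinity. Therefore
\be\label{first}
\delta M=\Phi\,\delta Q,\qquad \Phi=\int_0^\infty NE\,dr .
\ee
The mass cannot vary at fixed charge. A curve in the $(M,Q)$ plane, such as \eqref{mass}, is thus the most that a smooth family of regular solutions can cover.

As a check, integrating Eq.~\eqref{eqE} from the center to infinity gives $4\int_0^\infty NE\,dx=6\mu+qb$. Hence $\Phi=\frac32\mu Q^{1/2}+\frac14bQ^{-1/2}$, which is indeed $dM/dQ$.

\section{Energy conditions and stability}\label{sec:econ}

For an arbitrary field configuration the stress-energy tensor of \eqref{action} is given by
\begin{align}
4\pi T_{\mu\nu}={}&\G_{ab}\left(\partial_\mu\phi_a\partial_\nu\phi_b-\tfrac12g_{\mu\nu}\,\partial_\alpha\phi_a\partial^\alpha\phi_b\right)+L_S\left(F_{\mu\alpha}F_\nu{}^\alpha+Sg_{\mu\nu}\right)\nonumber\\
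&-\left(V+SL_S+PL_P-L\right)g_{\mu\nu}.
\end{align}
The first two terms are those of massless scalars and of a Maxwell field, with positive coefficients. For each $\phi$, $L$ is convex in $(S,P)$ and vanishes at $S=P=0$. So $SL_S+PL_P-L\ge0$, as noted for NED in Ref.~\refcite{rt}. Since also $V\ge0$, each of the three terms obeys the dominant energy condition, and so does their sum. On our solutions the dominant and weak conditions thus hold at all radii, and at the center by continuity. The strong condition fails in the de Sitter core.

We turn to causality. Regard $g_{\mu\nu}$, $A_\mu$ and $\phi_a$ as the unknowns. The Einstein and scalar equations contain no derivatives of $F_{\mu\nu}$. The electromagnetic equation contains only first derivatives of the metric and of the scalars. The principal symbol is therefore block diagonal. Gravitons and scalars propagate on the light cone, and photons propagate on the cones of $L$ at the local value of $\phi$. The conditions \eqref{causal} hold for the numerator of \eqref{lag} and are unchanged by the factor $1/Z$. This proves the causality statement in (i).

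On the black hole background, in an orthonormal frame adapted to the spheres, the quadratic photon Lagrangian is
\be
\tfrac12L_S\left(\delta\mathbf E^2-\delta\mathbf B^2\right)+\tfrac12E^2\left(L_{SS}\,\delta E_\parallel^2+L_{PP}\,\delta B_\parallel^2\right).
\ee
The two polarizations obey $\omega^2=k_\parallel^2+c_i^2k_\perp^2$, where $k_\perp$ is the wave number along the spheres and
\be\label{speeds}
c_1^2=\frac{L_S}{L_S+E^2L_{SS}},\qquad c_2^2=1-\frac{E^2L_{PP}}{L_S}.
\ee
The background field is invariant under radial boosts, so this holds between the horizons as well. By \eqref{causal} both squared speeds lie in $(0,1]$ and the kinetic terms are positive. Together with $\G_{ab}>0$, this proves (iii). Both speeds tend to $1$ at the center.

The divergence of $1/Z$ at the center does not produce a divergent mixing between photons and scalars. For the normalized perturbation $Z^{-1/2}\delta F_{\mu\nu}$, the mixing coefficient and the induced scalar mass term are proportional to $Z^{1/2}E\,\partial_aZ^{-1}$ and $\ell(E)\,\partial_a\partial_bZ^{-1}$. By Eq.~\eqref{Zc} and $E=O(z^3)$, both are bounded. This is the reason for the power $x^8$ in $Z_0$.

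It is now clear how the known obstructions are avoided. One can write $c_1^2=(D/E)\,\partial E/\partial D$, with the derivative taken at fixed $\phi$. At a regular center $D$ diverges and $E$ tends to zero. In NED alone this forces $\partial E/\partial D<0$ somewhere, which causes both the branching and the Laplacian instability. Here $E$ increases with $D$ at every fixed $\phi$, and it decreases toward the center only because the scalars move. The strong energy condition is violated by $V$, and not by the electromagnetic field.

The one-scalar version also supplies the example sought in Ref.~\refcite{dt2}. Replacing $L(S,P,\phi)$ by $L(S,0,\phi)$ leaves the background unchanged and puts the theory in the general class defined there. The four conditions of that paper are positivity of the two kinetic coefficients, of the squared radial scalar speed, and of $c_1^2$. All four hold at every $r>0$.

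Outside the event horizon $\phi=0$, and $s_a$ vanishes near the background values of $(S,P)$. The scalar perturbations therefore decouple. They obey the Klein-Gordon equation with mass $m$, whose conserved energy is positive. The remaining perturbations are those of an electric black hole in the theory $L_0$. For these, Moreno and Sarbach~\cite{ms} and, with the $P$ dependence included, Daghigh and Green~\cite{dg} proved the following. The pulsation equations have a positive energy for both parities and all multipoles $l\ge1$, and hence no growing modes, if throughout $r>r_+$
\be
\rho_0>0,\qquad L_S>0,\qquad 0<fc_1^2\le3,\qquad c_2^2>0 .
\ee
(In their notation $\mathcal H=-\rho_0$, $\mathcal H_P=1/L_S$ and $\kappa=c_1^2$.) These conditions follow from \eqref{causal}, \eqref{speeds} and $0<f<1$. The remaining spherical perturbations only change $M$ and $Q$, by Birkhoff's theorem. The exterior is thus linearly stable.

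\section{Quantum electrodynamic considerations}\label{sec:qed}

It remains to exhibit $L_0$. We start from
\be\label{LB}
L_B=\frac{7T}{10}\left(1-\Delta^{5/7}\right),\qquad
\Delta=1-\frac{2S}T-\frac{P^2}{T^2},\qquad T=\frac2{7\gamma}.
\ee
This belongs to a known power-law generalization of Born-Infeld theory~\cite{kruglov}, whose causality is discussed in Ref.~\refcite{born}. The exponent is chosen so that
\be
L_B=S+\frac{2S^2}{7T}+\frac{P^2}{2T}+\cdots=S+\gamma\left(S^2+\tfrac74P^2\right)+\cdots .
\ee
Since $\Delta=(1-E^2/T)(1+B^2/T)$ is a concave function of $(S,P)$, the domain $E^2<T$ is convex.

The conditions \eqref{causal} are easily checked. First, $\partial_SL_B=\Delta^{-2/7}>0$. Second, the Hessian of $L_B$ is a combination, with positive coefficients, of ${\rm diag}(0,1)$ and $\nabla\Delta\otimes\nabla\Delta$. It is positive definite because $\partial_S\Delta\ne0$. Third,
\be
\frac{\partial^2L_B}{\partial B^2}=-\left(1-\frac{E^2}T\right)^{5/7}\left(1+\frac{B^2}T\right)^{-9/7}\left(1+\frac{3B^2}{7T}\right)<0 .
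\ee

Now let $\chi_0$ be a smooth cutoff that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and put
\be
L_0=L_B+\chi_0\!\left(\frac{S^2+P^2}{d^2}\right)(L_w-L_B).
\ee
The difference $L_w-L_B$ is cubic in $(S,P)$. So the added term and its first two derivatives are $O(d)$, and \eqref{causal} holds for $L_0$ when $d$ is small. The inequalities \eqref{causal} give $\ell''>0$ and $\ell'(E)\ge E$ for $E\ge0$. Near $E=\sqrt T$ we have $\ell'=E(1-E^2/T)^{-2/7}$, which diverges. These are the properties used in Sec.~\ref{sec:sol}.

By Borel's lemma, $L_w$ can be chosen to have the whole Heisenberg-Euler series as its Taylor series. Near $\phi=0$ and $S=P=0$ we have $Z=1$, $s_a=0$ and $L=L_w$, so the scalars do not change the weak field photon interactions. Outside the event horizon $E\le Q/r_+^2=O(Q^{-2})$. For large enough $Q_*$ the entire exterior therefore lies in the region where $L=L_w$. This completes (i) and (iv).

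As in Ref.~\refcite{source}, a quantized charge implies a discrete spectrum of masses, now through Eq.~\eqref{mass}. However, $\mu=\frac23\int_0^\infty E_0\,dx$ depends on the free function $Z_0$. The spectrum is thus a property of the strong field completion, and the Heisenberg-Euler coefficient $\gamma$ does not determine it.

\section{Concluding remarks}\label{sec:con}

We have constructed a causal theory with the Heisenberg-Euler weak field limit that has regular, purely electric black holes for all sufficiently large charges. Compared with the model of Ref.~\refcite{source}, the Lagrangian has one branch instead of four, the dominant energy condition holds everywhere, and the matching to quantum electrodynamics holds to all orders in both invariants. The core is free of the Laplacian instability that is unavoidable in NED alone, and the exterior is linearly stable. The price is the addition of scalar fields. Some extension of NED is necessary, by the results of Refs.~\refcite{dt1,cl,rt}.

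The result has three limitations. \textit{First}, it is an existence result. The couplings are defined through cutoffs and ordinary differential equations, they are tuned to the family of solutions, and we have not estimated $Q_*$. We do not claim that the regular solutions survive a generic change of the couplings, or that they form in collapse.

\textit{Second}, the displacement $D$ diverges at the center, where $Z=0$, although the metric, the scalars and the electric field are regular there. Gauss's law forces this divergence in every charged solution with a center and no charged matter.

\textit{Third}, property (iii) concerns short wavelengths. It does not exclude growing modes of finite wavelength inside the event horizon. We expect such modes when $\eps$ is small, since the scalars are then close to auxiliary fields. The inner horizon is also presumably subject to mass inflation~\cite{pi}. Whether a causal theory of this kind can have a stable interior remains open.

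\end{document}
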